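# Inapproximability of Adversarial Robustness and Minimum Homological Cuts in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bar in a barcode is $k$-adversarially robust if it survives the deletion of any $k$ data points. Roos Hoefgeest and Slot introduced this notion, reduced it to a minimum homological cut problem, and proved that problem NP-hard for abstract $2$-complexes. We prove essentially optimal hardness for the Rips filtration of $N$ points in $\mathbb R^3$. Over every field and in every positive homological dimension, it is NP-hard to distinguish a bar that is destroyed by deleting $N^{\varepsilon}$ points from one whose destruction requires deleting a constant fraction of all points. For $1$-dimensional bars this holds even for long bars, whereas generic planar data admit a constant-factor approximation. We also classify the minimum homological cut problem for complexes embedded in $\mathbb R^n$. It is solvable in polynomial time in homological dimensions $0$ and $n-1$, and NP-hard to approximate within $N^{1-\varepsilon}$ in all dimensions in between.

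## 1 Introduction

Persistent homology summarizes a point cloud by a barcode. Small movements of the points have little effect on the barcode of the Rips filtration, but a handful of outliers can create a long bar. Roos Hoefgeest and Slot [17] therefore proposed to measure the reliability of a bar by the number of points an adversary must delete to destroy it.

### 1.1 Robust bars and homological cuts

We recall the definitions from [17]. Homology is taken over a fixed field $\mathbb F$. For a set $C$ of $s$-simplices of a complex $K$, let $K-C$ consist of the simplices with no face in $C$. For $s\le p$ and $0\ne\gamma\in H_p(K)$, the set $C$ is a *homological $s$-cut* for $\gamma$ if $\gamma$ is not in the image of $H_p(K-C)\to H_p(K)$. The least size of such a set is $\operatorname{mhc}(K,\gamma,s)$.

Let $B$ be a finite bar of a simplex-wise filtration $\mathcal K$. Let $\tau_B$ be its death simplex, and $K_B$ the complex just before $\tau_B$ is inserted. The bar is *$k$-adversarially robust in degree $s$* if it is in the image of the matching induced by $\mathcal K-A\hookrightarrow\mathcal K$ for every set $A$ of at most $k$ $s$-simplices. By [17, Proposition 1.4], this holds exactly when $k$ is less than
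$$\operatorname{rob}_s(B):=\operatorname{mhc}(K_B,[\partial\tau_B],s).$$
The Rips filtration inserts simplices in order of diameter, and our results hold however ties are broken. The case $s=0$ corresponds to deleting data points.

**Earlier work.** The main hardness result of [17, Theorem 1.7] is that computing $\operatorname{mhc}$ exactly is NP-hard for $p=s=1$, and a remark extends it to $s=0$. That paper also gives polynomial algorithms for $p=0$, and for $p=s=n-1$ in complexes embedded in $\mathbb R^n$.

Bauer, Rathod and Zehavi [3] had studied the case $s=p$ over $\mathbb Z/2$ as *topological hitting set*. They proved NP- and W[1]-hardness and gave a polynomial algorithm for surfaces. Cuts that make a bounding cycle non-bounding are treated in [3, 16]. Reductions from coding problems appear in work on optimal cycles and chains [6, 13], and Kolbe and Mayr [14] encode matrix rank computations in Euclidean Rips filtrations.

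The hardness results for cuts use complexes that are glued together freely. They do not answer the following question.

**Question 1.1.** Can the robustness of a bar be computed, or at least approximated, for data in a low-dimensional Euclidean space?

### 1.2 Main contributions

**The Rips filtration.** The answer is negative already in $\mathbb R^3$.

**Theorem 1.2.** *Fix a field $\mathbb F$, an integer $p\ge1$ and $\varepsilon\in(0,1)$. There is $c>0$ such that, given $N$ points in $\mathbb Q^3$ and a $p$-dimensional bar $B$ of their Rips filtration, it is NP-hard to distinguish*
$$\operatorname{rob}_0(B)\le N^{\varepsilon}\qquad\text{from}\qquad \operatorname{rob}_0(B)\ge cN .$$
*For each $1\le s\le p$, it is NP-hard to distinguish $\operatorname{rob}_s(B)\le N^{s-1+\varepsilon}$ from $\operatorname{rob}_s(B)\ge cN^{s}$. For $p=1$, both statements remain true for bars whose ratio of death to birth exceeds any given constant.*

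In particular, robustness in every degree is NP-hard to approximate within $N^{1-\varepsilon}$. For $s=0$ this exponent is optimal, since $1\le \operatorname{rob}_0(B)\le N$. Moreover, replacing $N^\varepsilon$ by $N^{o(1)}$ would put NP in subexponential time, by exhaustive search.

The initial gap comes from a recent theorem of Hair and Sahai [11] on the minimum distance of linear codes. Our task is to realize it in a three-dimensional point cloud without polynomial loss in size. We first express linear systems as programs for a machine with three stacks. These are a form of the three-page presentations of links [8]. Nesting programs, in the spirit of the self-composition in [2], makes the overhead of this encoding negligible. We then realize a program of length $M$ by $O(M)$ points in three small clusters. Clusters at nearly critical distance were used for other purposes in [5, 10].

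For $p=1$ and $s=0$, the plane behaves differently.

**Theorem 1.3.** *For finite subsets of $\mathbb Q^2$ with distinct pairwise distances, $\operatorname{rob}_0$ of a $1$-dimensional Rips bar can be approximated within an absolute constant factor in polynomial time.*

We deduce this from results of Chambers et al. [5] and Kumar et al. [15]. We do not settle the planar problem for $p\ge2$ or $s\ge 1$. Nor do we settle its exact complexity for $p=1$, which is close to the barrier resilience problem for unit disks (see [4]).

**Embedded complexes.** For the cut problem itself we obtain a full classification. Complexes are linearly embedded with rational coordinates, and input cycles have coefficients in the prime field.

**Theorem 1.4.** *Fix a field and integers $0\le s\le p<n$. Consider complexes $K\subseteq\mathbb R^n$ with $N$ simplices, and classes $0\neq\gamma\in H_p(K)$.*

1. *If $p\in\{0,n-1\}$, a minimum homological $s$-cut can be computed in polynomial time.*
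2. *Otherwise, for every $\varepsilon\in(0,\frac12)$, it is NP-hard to distinguish $\operatorname{mhc}(K,\gamma,s)\le N^\varepsilon$ from $\operatorname{mhc}(K,\gamma,s)\ge N^{1-\varepsilon}$.*

## 2 Preliminaries

We write $[M]=\{1,\dots,M\}$. All reductions are deterministic and many-one. Implied constants may depend on the fixed parameters.

### 2.1 Cuts and cocycles

Replacing each simplex of a cut by one of its faces gives a cut. Hence $\operatorname{mhc}(K,\gamma,s)$ is non-decreasing in $s$. We also use the following duality (compare [17, Section 6]).

**Lemma 2.1.** *A set $C$ is a cut for $\gamma\in H_p(K)$ if and only if some $p$-cocycle $\varphi$ of $K$ vanishes on $K-C$ and has $\varphi(\gamma)\neq0$.*

*Proof.* By exactness, $C$ is a cut if and only if $\gamma$ has nonzero image in $H_p(K,K-C)$. The dual of this vector space is $H^p(K,K-C)$. ∎

### 2.2 Sparse vectors

The *weight* of a vector is its number of nonzero entries. We use the following result from a recent preprint.

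**Theorem 2.2** (Hair and Sahai [11, Theorem 1.6]). *Fix a field $\mathbb F$ and $\theta\in(0,1)$. Given an integer matrix $H$ with $n$ columns and a positive integer $R$, it is NP-hard to distinguish whether $\ker_{\mathbb F}H$ has a nonzero vector of weight at most $R$, or all its nonzero vectors have weight greater than $n^{1-\theta}R$.*

Standard coding arguments, given in Appendix A.1, put this in the form we need.

**Lemma 2.3.** *Fix $\mathbb F$ and $\delta>0$. Consider integer linear forms $f_1,\dots,f_m$ (the ports) and $g_1,\dots,g_J$ (the checks) in variables $\lambda_0,\lambda_1,\dots$. Assume that $m$ is large, and that $J$, the number of variables and the absolute values of the coefficients are at most $m^{O(1)}$. It is NP-hard to distinguish the following cases over $\mathbb F$.*

- *Yes: for some $\lambda$ with $\lambda_0=1$, all checks vanish and at most $m^\delta$ ports are nonzero.*
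- *No: for every $\lambda$ with $\lambda_0\ne0$, at least $J/4$ checks or at least $m/8$ ports are nonzero.*

## 3 Stack programs and their loads

### 3.1 Programs and arcs

Consider three stacks, numbered $1,2,3$, which hold tokens of sign $\pm1$. A *move* does one of the following.

- It is *idle*.
- It *creates* two tokens of opposite signs on top of two different stacks.
- It *transfers* the top token of one stack to the top of another.
- It *destroys* the top tokens of two different stacks, provided their signs are opposite.

A *program* of length $M$ is a sequence of $M$ moves that starts and ends with empty stacks. Being created together or destroyed together generates an equivalence relation on tokens. We call its classes *loops*.

Let $\mathbb F^3_0$ be the space of vectors with coordinate sum zero. Choose an *offset* $o\in\mathbb F_0^3$ and a value $\lambda(L)\in\mathbb F$ for each loop $L$. The resulting *load* $x:[M]\to\mathbb F^3_0$ is
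$$x_j(t)=o_j+\sum_{T\text{ on stack }j\text{ after move }t}\operatorname{sign}(T)\,\lambda(\text{loop of }T).$$
Its *cost* is the number of times $t$ with $x(t)\ne0$.

A program is *rooted* if its first move creates a positive token on stack 1 and a negative token on stack 2. The value of their loop is then $x_1(1)-x_1(M)$. We call a load *active* if this value is nonzero. Every rooted program has active loads, and adding a constant from $\mathbb F_0^3$ to an active load gives an active load.

We next describe loads by equalities. Give stack $j$ the *arc* $\{t-1,t\}$ whenever move $t$ does not touch it. Give it the arc $\{t-1,t'\}$ whenever move $t$ pushes a token onto it and move $t'$ is the matching pop. Let $E_j$ be the set of these arcs, omitting the one that contains $0$.

Each time is the left end of at most one arc of $E_j$, and the right end of at most one. By the stack discipline, no two arcs of $E_j$ *cross*: there are no arcs $\{t_1,t_3\},\{t_2,t_4\}$ with $t_1<t_2<t_3<t_4$.

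**Lemma 3.1.** *A map $x:[M]\to\mathbb F^3_0$ is a load if and only if $x_j(t)=x_j(t')$ for all $j$ and all $\{t,t'\}\in E_j$.*

*Proof.* Stack $j$ has the same content at both ends of an arc, so loads satisfy the equalities.

Conversely, assume the equalities and put $x(0):=x(M)$. Consecutive times at which stack $j$ is empty are joined by arcs, and these form a path from $0$ to $M$. So the equality also holds for the omitted arc.

Suppose a token is pushed onto stack $j$ by move $t$ and popped by move $t'$. Then $x_j(t-1)=x_j(t')$. The times during this stay at which the token is on top form a path of arcs, so also $x_j(t)=x_j(t'-1)$. Thus the jump of $x_j$ at the pop is minus its jump at the push.

Give this stay the value $\operatorname{sign}(T)\,(x_j(t)-x_j(t-1))$, where $T$ is the token. A move does not change the coordinates of untouched stacks, and its jumps sum to zero. Hence the value is preserved by transfers, and it agrees for tokens created or destroyed together. It therefore depends only on the loop, and $x$ is the load with these values and offset $x(0)$. ∎

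### 3.2 NP-hardness of finding a cheap load

**Proposition 3.2.** *Fix $\mathbb F$ and $\varepsilon\in(0,1)$. There is $c>0$ such that the following cases are NP-hard to distinguish for rooted programs of large length $M$ that never hold more than $M^\varepsilon$ tokens.*

- *Yes: some active load has cost at most $M^\varepsilon$.*
- *No: every active load has cost at least $cM$.*

Take an instance of Lemma 2.3 with $\delta=\varepsilon/3$, and let $W$ bound the absolute values of its coefficients. Let $Z=m^b\ge J$, where $b$ is a sufficiently large integer constant. Put $\mathbf d=(1,-1,0)$.

**Construction 3.3.** The program $\Pi_0$ consists of $M_0=Z$ idle moves. Given $\Pi_\ell$ of length $M_\ell$, define $\Pi_{\ell+1}$ as follows.

1. Create a positive token on stack 1 and a negative token on stack 2. This pair is the *frame*, and it is not moved before step 5. Make $mM_\ell$ idle moves.
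2. Create further pairs until each variable $\lambda_i$ owns $W+1$ pairs, the frame being one of those of $\lambda_0$.
3. For each check, display it (see below) and make $\lceil mM_\ell/J\rceil$ idle moves.
4. For each port, display it and run a fresh copy of $\Pi_\ell$ on top of the current stacks.
5. Order the pairs of each variable cyclically. Using transfers as needed, destroy the positive token of each pair together with the negative token of the next.

To *display* a form $\sum_i a_i\lambda_i$, move all non-frame tokens to stack 3 and then deal them out. For each $i$, put $|a_i|$ tokens of $\lambda_i$ with the sign of $a_i$ on stack 2. Put all others on stack 1.

By step 5, the tokens of each variable form a single loop, whose value we also call $\lambda_i$. The idle moves of step 1 have load $o+\lambda_0\mathbf d$. The signed values of the non-frame tokens sum to zero, so after a form $f$ is displayed the load is
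$$o+\lambda_0\mathbf d-f(\lambda)\,\mathbf d. \tag{1}$$
The number of non-idle moves outside the copies of $\Pi_\ell$ is polynomial in $m$ and independent of $\ell$. We choose $b$ so that it is at most $Z$. Since $M_\ell\ge Z\ge J$, we get
$$mM_\ell\le M_{\ell+1}\le5mM_\ell. \tag{2}$$

*Proof of Proposition 3.2.* Output $\Pi_r$, where $r=\lceil b/\delta\rceil$. By (2), its length $M$ is polynomial in $m$ and at least $m^r$. It never holds more than $2rZ\le M^\varepsilon$ tokens.

Suppose $\lambda^*$ witnesses the Yes case. We claim that for every $\alpha\in\mathbb F$, the program $\Pi_\ell$ has a load with offset $-\alpha\mathbf d$ and cost at most $(\ell+1)Zm^{\delta\ell}$. This is clear for $\ell=0$.

In $\Pi_{\ell+1}$, take $\lambda=\alpha\lambda^*$. By (1), the idle moves of steps 1 and 3 cost nothing, and at most $m^\delta$ copies of $\Pi_\ell$ receive a nonzero offset. Use induction in these copies and the zero load in the others. The remaining moves cost at most $Z$, which proves the claim. For $\alpha=1$ we obtain an active load of $\Pi_r$ of cost at most $(r+1)m^{2\delta r}\le M^\varepsilon$.

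In the No case, we claim that a load of $\Pi_\ell$ costs at least $(m/8)^\ell Z$ if its offset is nonzero, or if $\ell\ge1$ and it is active. Again this is clear for $\ell=0$.

Consider such a load of $\Pi_{\ell+1}$. If $o+\lambda_0\mathbf d\ne0$, step 1 costs at least $mM_\ell$. Otherwise $\lambda_0\ne0$, and (1) equals $-f(\lambda)\mathbf d$. Then either step 3 costs at least $mM_\ell/4$, or at least $m/8$ copies of $\Pi_\ell$ receive a nonzero offset. Since $M_\ell\ge m^\ell Z$, each case proves the claim. By (2), every active load of $\Pi_r$ therefore costs at least $40^{-r}M$. ∎

## 4 Robustness of bars in the Rips filtration

### 4.1 A point cloud whose cocycles are loads

Fix a rooted program of large length $M$. Put $\Lambda=M^4$ and $\eta=M^{-30}$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb R^3$, with indices modulo 3, and let $\mathbf 1=(1,1,1)$. For $i\ne j$ and $y\ge0$, define
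$$P_{i,j}(z,y,u)=\Big(1-\tfrac32\eta^2(z^2+2y^2-u)\Big)e_i+\eta\big(z\mathbf 1+y(\mathbf 1-3e_j)\big).$$
We say that this point lies in *cluster $i$* and on *page $j$*. If $y=0$, it does not depend on $j$ and lies on both pages $j\neq i$.

**Construction 4.1.** Let $a^*=\{1,M\}$. Since active loads exist, $a^*\notin E_1$. Put $E_1^+=E_1\cup\{a^*\}$, and $E_j^+=E_j$ for $j=2,3$. Each $E_j^+$ is non-crossing.

Fix $j$, which we suppress in the auxiliary notation. For $a=\{t_1,t_2\}\in E_j^+$, let $\pi_a(t)=(t-t_1)(t-t_2)$. Set
$$h(t)=\sum_{a\in E_j^+}|\pi_a(t)|,\qquad h_a(t)=\sum_{a'\in E_j^+\setminus\{a\}}\pm\pi_{a'}(t).$$
Each sign is chosen so that $\pm\pi_{a'}\ge0$ at both ends of $a$. This is possible because $a$ and $a'$ do not cross. Thus $h_a$ is a polynomial of degree at most 2 with coefficients $O(M^3)$, and
$$h-h_a=0\ \text{ on }a,\qquad h-h_a\ge|\pi_a|\ge1\ \text{ on }[M]\setminus a. \tag{3}$$

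Let $\rho_a=\frac12$ for $a\in E_j$. For the added arc on page 1, let $\rho_{a^*}(t)=\frac{M-t}{2(M-1)}$. Define $y_t$ and $\kappa_a,z_a,u_a$ by
$$y_t=\Lambda\big((t-2)^2+1\big)-h(t),$$
$$\kappa_a(t^2-2z_at+u_a)=\Lambda\big((t-2)^2+1\big)-h_a(t)-\rho_a(t),$$
the second being an identity of polynomials. Then $M^4/2\le y_t\le M^6$ for $t\in[M]$, and
$$(\kappa_a/\Lambda,\ z_a,\ u_a)=(1,2,5)+O(1/M).$$

The cloud $X$ consists of the following $\Theta(M)$ rational points, for all $i,j$, all $t\in[M]$ and all $a\in E_j^+$:
$$v_{i,t}=P_{i,i+1}\big(t,0,t^2-\tfrac14\big),\qquad w_{j,t}=P_{j+2,j}(t,y_t,t^2),\qquad q_{j,a}=P_{j+1,j}\Big(z_a,\tfrac1{4\kappa_a},u_a\Big).$$
Finally, let $e^*=\{q_{1,a^*},w_{1,M}\}$.

**Lemma 4.2.** *The pair $e^*$ has length $\sqrt2+o(1)$, and no other pair has the same length. The shorter pairs are those inside a cluster and the following "cross edges", with $e^*$ itself excluded:*
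$$v_{j+1,t}\,v_{j+2,t},\qquad v_{j+1,t}\,w_{j,t},\qquad q_{j,a}\,w_{j,t}\quad(t\in a\in E_j^+). \tag{4}$$

*Proof.* Each cluster has diameter $o(1)$. Let $P=P_{i,l}(z,y,u)$ and $P'=P_{i',l'}(z',y',u')$ be points of $X$ with $i\ne i'$, and let $j$ be the third index. Expand $|P-P'|^2$ in powers of $\eta$. The constant term is $2$, and the linear term is
$$6\eta\,\big(y\,[l=i']+y'\,[l'=i]\big),$$
where brackets denote indicators. The higher terms are $O(\eta^2M^{12})$. Every nonzero $y$-parameter is at least $M^{-5}$. So $|P-P'|^2\ge2+\eta M^{-5}$ unless both points lie on page $j$.

If both do, the linear term vanishes. The vectors $\mathbf 1$ and $\mathbf 1-3e_j$ are orthogonal, with squared norms 3 and 6. Hence
$$|P-P'|^2=2+3\eta^2D+O(\eta^3M^{18}),\qquad D=u+u'-2zz'-4yy'.$$
There are four kinds of such pairs:

| Pair | $D$ |
|---|---|
| $v_{j+1,t},\ v_{j+2,t'}$ | $(t-t')^2-\frac12$ |
| $v_{j+1,t},\ w_{j,t'}$ | $(t-t')^2-\frac14$ |
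| $q_{j,a},\ v_{j+2,t}$ | $(t-z_a)^2+u_a-z_a^2-\frac14\ \ge\ \frac14$ |
| $q_{j,a},\ w_{j,t}$ | $\big(h(t)-h_a(t)-\rho_a(t)\big)/\kappa_a$ |

By (3), $D=0$ for $e^*$, $D\le-M^{-5}$ for the other pairs in (4), and $D\ge M^{-5}$ for all remaining pairs. The error term is $O(\eta^2M^{-12})$, which proves the lemma. ∎

Let $K$ be the complex of subsets of $X$ with diameter less than the length of $e^*$. Orient the edges in (4) as written, and say that they have page $j$ and *time* $t$. For a load $x$, let $\varphi_x$ be the cochain that vanishes inside clusters and equals $x_j(t)$ on the cross edges of page $j$ and time $t$. At most 15 cross edges have any given time.

**Lemma 4.3.** *Each $\varphi_x$ is a cocycle, and every $1$-cocycle of $K$ is cohomologous to some $\varphi_x$.*

*Proof.* The clusters span disjoint simplices, so every cocycle is cohomologous to one that vanishes inside clusters. Consider a cochain that vanishes there.

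The triangles meeting exactly two clusters require equal values on any two cross edges of one page that share a vertex. By (4), this says that the edges of page $j$ and time $t$ have a common value $x_j(t)$, and that $x_j$ is constant on each arc of $E_j$.

Only the points $v_{i,t}$ have neighbours in both other clusters. So the triangles meeting all three clusters are the $v_{1,t}v_{2,t}v_{3,t}$, and they require $x(t)\in\mathbb F^3_0$. Now apply Lemma 3.1. ∎

Let $\gamma\in H_1(K)$ be the class of the cycle
$$q_{1,a^*}\to w_{1,1}\to w_{1,M}\to v_{2,M}\to q_{1,a^*}.$$
Then
$$\varphi_x(\gamma)=x_1(1)-x_1(M), \tag{5}$$
so $\gamma\ne0$.

### 4.2 NP-hardness in three dimensions

*Proof of Theorem 1.2.* Apply Construction 4.1 to a program from Proposition 3.2, taken with $\varepsilon/2$ in place of $\varepsilon$. Put $s'=\max(s-1,0)$.

**Raising the dimension.** Choose $p-1$ distinct unit vectors $\nu_l$ close to $\mathbf 1/\sqrt3$, and consider the *poles* $\mathbf 1/3\pm R\nu_l$. Take $R$ slightly larger than $1/\sqrt2$. Then opposite poles are at distance greater than $\sqrt2$, and all other pairs of poles are at distance less than $\sqrt2$. The distance from a pole to any $e_i$ is close to $\sqrt{7/6}<\sqrt2$.

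Add to $X$ a group of $M$ rational points very close to each pole. The cloud now has $N=\Theta(M)$ points. Its Rips complex just before $e^*$ is the join $K*S$, where $S$ is the join of $p-1$ pairs of disjoint simplices.

Choosing one point from each group gives a *transversal sphere* in $S$, namely the boundary of a cross-polytope. Its inclusion is a homotopy equivalence, and all transversal spheres represent the same generator $[S]\in\tilde H_{p-2}(S)$. Joining with $[S]$ is a natural isomorphism $H_1(L)\cong H_p(L*S)$ for subcomplexes $L\subseteq K$. Put $\gamma_p=\gamma*[S]\neq0$. For $p=1$, $S$ is empty and $\gamma_p=\gamma$.

**The bar.** Let $K^+$ be the Rips complex at the length of $e^*$. By Lemma 4.2, the common neighbours in $X$ of the two ends of $e^*$ are
$$w_{1,1}\qquad\text{and}\qquad\{v_{2,M}\}\cup\{q_{1,a}:M\in a\in E_1\}.$$
The second set spans a simplex $\sigma$. No vertex of $\sigma$ is adjacent to $w_{1,1}$, since $a^*\notin E_1$. So the link of $e^*$ in $K^+$ is $Y=(\{w_{1,1}\}\sqcup\sigma)*S$.

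Thus $K^+$ arises from $K*S$ by attaching the contractible complex $e^**Y$ along $\partial e^**Y$. The latter is homotopy equivalent to a $p$-sphere whose fundamental class maps to $\pm\gamma_p$. By Mayer–Vietoris, the kernel of $H_p(K*S)\to H_p(K^+)$ is spanned by $\gamma_p$.

Let $B$ be the bar whose death simplex is the first simplex that makes $\gamma_p$ zero. It can be found in polynomial time, as $p$ is fixed. Then $H_p(K*S)\to H_p(K_B)$ is injective, and it maps $\gamma_p$ to a nonzero multiple of $[\partial\tau_B]$.

**The Yes case.** Let $x$ be an active load of cost at most $M^{\varepsilon/2}$, and put $A=\operatorname{supp}\varphi_x\cup\{e^*\}$. If $s=0$, let $C$ be the set of endpoints of edges in $A$. If $s\ge1$, let $C$ be the set of $s$-simplices of $K_B$ that contain an edge of $A$. In both cases $|C|=O(M^{\varepsilon/2}N^{s'})$.

Every $p$-cycle of $K_B-C$ lies in $(K-\operatorname{supp}\varphi_x)*S$. By (5), $\gamma$ has no representative in $K-\operatorname{supp}\varphi_x$. Naturality of the join isomorphism and injectivity of $H_p(K*S)\to H_p(K_B)$ now show that $C$ is a cut. So $\operatorname{rob}_s(B)\le N^{s'+\varepsilon}$.

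**The No case.** Let $C$ be an $s$-cut for $[\partial\tau_B]$, and let $\Phi$ be the cocycle given by Lemma 2.1. By Lemma 4.3, the functional $\zeta\mapsto\Phi(\zeta*[S])$ on $H_1(K)$ is represented by some $\varphi_x$. The load $x$ is active by (5).

Choose a maximal family of disjoint pairs $\{t,t'\}$ with $x(t)\ne x(t')$, and let $\Delta$ be its size. The load is constant on the unpaired times. Subtracting this constant gives an active load of cost at most $2\Delta$, so $cM/2\le\Delta\le M$.

For each pair, choose $j$ with $x_j(t)\ne x_j(t')$. Then $\varphi_x$ is nonzero on the 4-cycle $v_{j+1,t}\,v_{j+2,t}\,v_{j+2,t'}\,v_{j+1,t'}$. These $\Delta$ cycles are vertex-disjoint.

Join a uniformly random one of them with an independent, uniformly random transversal sphere. The cocycle $\Phi$ is nonzero on the resulting $p$-sphere, so this sphere contains a simplex of $C$. We bound the probability that it contains a given $s$-simplex.

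- If the simplex has more than two vertices in $X$, the probability is zero.
- If it has one or two, then at least $s'$ of its vertices lie in $S$. The probability is at most $\Delta^{-1}M^{-s'}$.
- If it has none, the probability is at most $M^{-s-1}\le\Delta^{-1}M^{-s'}$.

The union bound gives $|C|\ge\Delta M^{s'}=\Omega(N^{s'+1})$.

For $p=1$, Appendix A.2 makes the bar long by adding a bounded number of points. ∎

### 4.3 An approximation algorithm in the plane

The *shadow* $\operatorname{sh}(K)$ of a planar Rips complex is the union of the convex hulls of its simplices. We use two known results.

- The projection $K\to\operatorname{sh}(K)$ induces isomorphisms on $\pi_0$ and $\pi_1$, and hence on $H_1$ [5].
- Given two points and a family of connected polygonal obstacles in the plane, the least number of obstacles met by a path between the points can be approximated within a constant factor in polynomial time [15].

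*Proof of Theorem 1.3.* Let $e$ be the longest edge of $\tau_B$, and $K$ the Rips complex just before $e$. If $\tau_B$ is the first triangle containing $e$, then every representative of $[\partial\tau_B]$ uses $e$, so $\operatorname{rob}_0(B)=1$.

Otherwise $H_1(K)\to H_1(K_B)$ is onto. The common neighbours of the ends of $e$ lie in a lens, which $e$ divides into two halves of diameter $|e|$. So the link of $e$ has at most two components. By Mayer–Vietoris, at most a one-dimensional subspace of $H_1(K)$ dies at scale $|e|$. Since $\tau_B$ kills a nonzero class, $H_1(K)\to H_1(K_B)$ is an isomorphism.

Let $\gamma\in H_1(K)$ correspond to $[\partial\tau_B]$. A vertex cut in $K_B$ is a cut in $K$. A vertex cut in $K$ together with one end of $e$ is a cut in $K_B$. It therefore suffices to approximate $\operatorname{mhc}(K,\gamma,0)$.

Mark a point in each component of $\mathbb R^2\setminus\operatorname{sh}(K)$. Call a pair of marked points *relevant* if $\gamma$ has different winding numbers, in $\mathbb F$, about them. For a vertex set $C$, the complex $K-C$ is again a Rips complex. By [5] and Alexander duality, $C$ is a cut exactly when $\operatorname{sh}(K-C)$ fails to separate some relevant pair.

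Let $O_v$ be the union of $v$ and the closed half-edges of $K$ at $v$, and put $U=\bigcup_{v\notin C}O_v$. We claim that the same criterion holds with $U$ in place of $\operatorname{sh}(K-C)$.

If $U$ fails to separate a relevant pair, then every cycle of $K-C$ winds equally about the two points. So $C$ is a cut.

Conversely, suppose $U$ separates two marked points. Then some closed polygon in $U$ winds differently about them. Each $O_v$ is star-shaped, so we may take this polygon to be a concatenation of paths $v\to x\to w$, with distinct $v,w\notin C$ and $x\in O_v\cap O_w$.

Say $|v-x|\le|w-x|$, and let $x$ lie on the half of the edge $ww'$ at $w$. Then $|v-w|$ and $|v-w'|$ are at most $|w-w'|$. So $\{v,w,w'\}$ is a simplex of $K$ whose convex hull contains $x$. We may therefore replace $v\to x\to w$ by the edge $vw$ without changing the winding numbers about marked points. Hence $\operatorname{sh}(K-C)$ also separates the two points, which proves the claim.

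Now apply [15] to the obstacles $O_v$, slightly thickened, for each relevant pair, and take the smallest answer. ∎

## 5 Complexity of homological cuts in embedded complexes

### 5.1 An efficient algorithm in codimension one

*Proof of Theorem 1.4(1).* The case $p=0$ is [17, Theorem 1.6]. For $p=n-1\ge1$, we extend the shortest path method of [17, Theorem 1.8] to all $s$.

Call the components of $\mathbb R^n\setminus\|K\|$ *regions*. Alexander duality identifies $\gamma$ with its winding number function $\alpha$ on the regions. A set $C$ is a cut exactly when two regions with different values of $\alpha$ lie in one component of $\mathbb R^n\setminus\|K-C\|$.

Form a graph $G$ on the regions and the $s$-simplices. Join two $s$-simplices if they have a common coface. Join an $s$-simplex to each region whose closure contains it.

The complement of $\|K-C\|$ is partitioned into finitely many connected pieces: the regions, and the open simplices with a face in $C$. Its components are determined by which pieces meet the closures of which others. For two open simplices, this is the face relation. An open simplex that meets the closure of a region lies in that closure, together with all its faces, because $\|K\|$ is locally a product along the simplex.

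It follows that two regions lie in one component exactly when $G$ has a path between them whose simplices all belong to $C$. A minimum cut is thus a shortest path between regions with different values of $\alpha$, where simplices have weight 1 and regions have weight 0. For fixed $n$, both $G$ and $\alpha$ can be computed in polynomial time from a hyperplane arrangement in which every simplex is a union of cells. ∎

### 5.2 NP-hardness in the remaining dimensions

Fix a program from Proposition 3.2, and put $d=\lceil\log_2M\rceil$. We replace the three clusters by sparse, well-connected complexes, using a book embedding of the hypercube (compare [7]).

**Construction 5.1.** Take a vertical prism over a triangle in $\mathbb R^3$. On its $i$-th vertical edge, place vertices $v_{i,t}$ at heights $t\in[2^d]$ and join consecutive ones. Call this path *line $i$*. The complex $L$ consists of the three lines and the following pieces.

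1. *Floors.* Add the triangles $v_{1,t}v_{2,t}v_{3,t}$ for $t\in[M]$.

2. *Roofs.* Give the side of the prism between lines $j+1$ and $j+2$ coordinates $(\xi,t)\in[0,1]\times\mathbb R$, and let $y$ be a coordinate along its outer normal. For each $\{t_1<t_2\}\in E_j$, with $l=t_2-t_1$, add the graph of
$$y=\min\{3l^2\xi,\ 3l^2(1-\xi),\ 2l(t-t_1),\ 2l(t_2-t)\}$$
over $[0,1]\times[t_1,t_2]$. It consists of two trapezoids and two triangles. Split each trapezoid by a diagonal. Subdivide each triangle as a fan over its vertical side.

3. *Books.* At each line, a wedge remains free between the two adjacent half-slabs $\{0\le\xi\le1,\ y\ge0\}$. Choose $d$ half-planes inside it, bounded by the line. In the $k$-th, split $[2^d]$ into consecutive blocks of length $2^k$. Join each vertex to its mirror image in its block by a path of two segments, these paths being nested and disjoint. Extend this drawing, including the line, to a triangulation of its convex hull.

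For properly nested arcs, the roof function of the inner arc is strictly smaller on the interior of its rectangle. So roofs meet only along their boundaries, and $L$ is embedded. Each unit interval lies under $O(M^\varepsilon)$ arcs, by the bound on the number of tokens. Hence $L$ has between $M$ and $O(M^{1+\varepsilon})$ simplices.

Let $\gamma$ be the class of the rectangle through $v_{2,1},v_{3,1},v_{3,M},v_{2,M}$.

*Proof of Theorem 1.4(2).* Let $L_i$ be line $i$ together with its fans and its book. These three subcomplexes are disjoint and contractible, so every $1$-cocycle is cohomologous to one that vanishes on them.

For a cochain vanishing on them, let $x_j(t)$ be its value on $v_{j+1,t}v_{j+2,t}$. Each roof requires equal values on its five edges from $L_{j+1}$ to $L_{j+2}$, and the floors require $x(t)\in\mathbb F_0^3$. By Lemma 3.1, these cocycles correspond to loads. We again write them as $\varphi_x$, and (5) holds.

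In the Yes case, we obtain a cocycle $\varphi_x$ with $\varphi_x(\gamma)\ne0$ whose support has $O(M^\varepsilon)$ edges. Each of these edges lies in at most three triangles.

In the No case, let $C$ be a vertex cut. By Lemma 2.1, there is an active load $x$ such that $\varphi_x$ vanishes on all cycles of $L-C$. The $k$-th mirror map flips the last $k$ binary digits of $t-1$. So each book contains a subdivided $d$-cube on the vertices of its line.

Delete the at most $d|C|$ cube edges whose paths meet $C$. In a cube, a set containing at most half the vertices has at least as many outgoing edges as vertices. So the remaining components of size at most $2^{d-1}$ contain at most $2d|C|$ vertices in total, and there is at most one larger component.

Thus, for all but $6d|C|$ times $t$, all three vertices $v_{i,t}$ lie in the large components. For two such times $t,t'$ and any $j$, there is a cycle of $L-C$ on which $\varphi_x$ equals $x_j(t)-x_j(t')$. So $x$ is constant on these times. Subtracting this constant gives $6d|C|\ge cM$.

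By monotonicity in $s$, we have a gap of $O(M^\varepsilon)$ against $\Omega(M/\log M)$ for $p=1$ and $s\in\{0,1\}$.

For $p\ge2$, translate $L$ into $\mathbb R^2\times(0,\infty)$. Let $\Sigma\subseteq\mathbb R^p$ be the boundary of a simplex with the origin in its interior. The map $((u,h),\omega)\mapsto(u,h\omega)$ embeds $L\times\Sigma$ in $\mathbb R^{p+2}\subseteq\mathbb R^n$. It sends a cell $\sigma\times\operatorname{conv}(\omega_1,\dots,\omega_k)$ to the convex polytope
$$\Big\{\Big(u,\sum_i\beta_i\omega_i\Big):\ \beta_i\ge0,\ \Big(u,\sum_i\beta_i\Big)\in\sigma\Big\},$$
and faces to faces. Triangulate this polytopal complex without new vertices to obtain $K$, which has $O(|L|)$ simplices. Take the class $\gamma\times[\Sigma]$.

In the Yes case, remove the $O(M^\varepsilon)$ $p$-simplices lying in cells $\sigma\times\tau$ for which $\sigma$ contains an edge of $\operatorname{supp}\varphi_x$. All remaining $p$-cycles lie in $(L-\operatorname{supp}\varphi_x)\times\Sigma$. By the Künneth formula, this is a $p$-cut.

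In the No case, let $C$ be a vertex cut in $K$, with projection $C'$ to $L$. Since $(L-C')\times\Sigma\subseteq K-C$, the set $C'$ is a cut for $\gamma$. So $|C|=\Omega(M/\log M)$.

Monotonicity gives both bounds for every $s\le p$. As $M\le N=O(M^{1+\varepsilon})$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## A Omitted proofs

### A.1 Proof of Lemma 2.3

**An inhomogeneous system.** Apply Theorem 2.2 with $\theta$ small compared to $\delta$. If $R\ge n^\theta$, then the No case means that the code is zero. We can then decide the instance by Gaussian elimination and replace it by a trivial one with $R=1$. So we may assume that the minimum weight is at most $n^\theta$ in the Yes case, and at least $n^{1-\theta}$ in the No case.

Length and minimum weight are multiplicative under tensor products. After taking a tensor power, we may also assume that $n$ is large and that $H$ has size $n^{O(1)}$.

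Let $\mathcal A$ be the family of residue classes in $[n]$ modulo the first $\lceil n^\theta\log_2n\rceil$ primes, so $|\mathcal A|\le n^{3\theta}$. Every nonempty set of at most $n^\theta$ indices meets some $A\in\mathcal A$ exactly once. Indeed, the product of the differences between one of its elements and the others has fewer than $n^\theta\log_2n$ prime factors.

Introduce a variable $\lambda_0$ and a vector $v=(v^A)_{A\in\mathcal A}$ with $v^A\in\mathbb F^n$. Impose
$$Hv^A=0\quad(A\in\mathcal A),\qquad\lambda_0=\sum_{A\in\mathcal A}\sum_{i\in A}v^A_i.$$
In the Yes case, some solution has $\lambda_0=1$ and $v$ of weight at most $n^\theta$. In the No case, $\lambda_0\ne0$ forces at least an $n^{-4\theta}$ fraction of the entries of $v$ to be nonzero. (In positive characteristic, such a system also follows from Song's nearest codeword theorem as extended in [9, Theorem 1.2].)

Add auxiliary variables for the multiples $2^kv_i^A$, defined by doubling equations. All coefficients can then be taken in $\{0,\pm1,\pm2\}$.

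**A code.** For each $a$, there is an explicit integer matrix $G_a$ with $a$ columns, $O(a^2)$ rows and bounded entries, such that at least a quarter of the entries of $G_au$ are nonzero for every $0\neq u\in\mathbb F^a$.

Over a prime field $\mathbb F_\ell$, let $q$ be the least power of $\ell$ with $q\ge2a$. List the values $\psi(\sum_iu_i\xi^{i-1})$ for all $\xi\in\mathbb F_q$ and all linear maps $\psi:\mathbb F_q\to\mathbb F_\ell$. Over $\mathbb Q$, use the matrix for $\ell=2$ and scale $u$ to a primitive integer vector. For a general field, apply to the entries of $u$ a linear functional to the prime field that does not annihilate all of them.

**Checks.** Apply this code to the vector of linear forms that define the equations. All checks vanish on solutions, and at least a quarter are nonzero on any non-solution.

**Ports.** We amplify the weight as in [1]. Pad $v$ with zeros so that its length is a square, which increases the length by a factor of at most 4. A power of the Margulis expander [12] gives a $D$-regular multigraph on the coordinates, with $D=n^{O(\theta)}$ and nontrivial normalized eigenvalues at most $n^{-3\theta}$ in absolute value. The constant in $O(\theta)$ is absolute.

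For each vertex, apply $G_D$ to the entries of $v$ at its neighbours. The resulting $m\ge n$ forms are the ports. In the Yes case, at most $n^\theta D\cdot O(D^2)\le m^\delta$ ports are nonzero.

In the No case, consider a solution with $\lambda_0\ne0$. By the expander mixing lemma, the fraction of vertices with no neighbour in the support of $v$ is at most $n^{-6\theta}\cdot4n^{4\theta}\le\frac12$. So at least $m/8$ ports are nonzero. ∎

### A.2 Long bars in Theorem 1.2

Let $p=1$, and fix a small $\beta>0$. Let $\Gamma$ be the boundary of the rectangle with corners $e_2\pm\mathbf 1/\sqrt2$ and $e_3\pm\mathbf 1/\sqrt2$. The midpoints of its sides are $e_2$, $e_3$ and
$$c^\pm=(e_2+e_3)/2\pm\mathbf 1/\sqrt2.$$

Choose a finite set of *new points* in $\Gamma\setminus\{e_2,e_3\}$, independent of $M$ and containing $c^\pm$. Choose them with gaps less than $\beta$ along $\Gamma$, and with no two at distance exactly $\sqrt2$. A new point is *upper* or *lower* according to its side of the segment $e_2e_3$, with $c^+$ upper. Assign the new points strictly closer to $e_2$ than to $e_3$ to cluster 2. Assign the others, including $c^\pm$, to cluster 3.

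Since $\mathbf 1$ is orthogonal to every $e_i-e_{i'}$, Pythagoras' theorem gives the following facts, with margins independent of $M$.

- Every new point is farther than $\sqrt2$ from $e_1$.
- Every new point other than $c^\pm$ is closer than $\sqrt2$ to the $e_i$ of its own cluster, and farther than $\sqrt2$ from the other two.
- An upper point and a lower point in different clusters are farther apart than $\sqrt2$.
- All upper points are closer than $\sqrt2$ to $c^+$, and all lower points are closer than $\sqrt2$ to $c^-$.

Shift $c^+$ by $\eta(M-\frac12)\mathbf 1$ and $c^-$ by $\frac32\eta\mathbf 1$. Then round all new points to rationals with error at most $\eta^2$. For an old point $P=P_{i,j}(z,y,u)$ with $i\in\{2,3\}$,
$$|c^+-P|^2=2+3\sqrt2\,\eta\,(M-\tfrac12-z)+3\eta y\,[j\ne1]+O(\eta^2M^{12}),$$
$$|c^--P|^2=2+3\sqrt2\,\eta\,(z-\tfrac32)+3\eta y\,[j\ne1]+O(\eta^2M^{12}).$$

Let $K'\supseteq K$ be the Rips complex of the enlarged cloud just before $e^*$. Recall that $z_a=2+o(1)$ and $y_t\ge M^4/2$. So the old neighbours of $c^+$ in $K'$ are exactly $v_{2,M},v_{3,M},w_{1,M}$, and those of $c^-$ are exactly $v_{2,1},v_{3,1},w_{1,1}$. The pair $e^*$ is still the only pair of its length, and its link is unchanged.

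The new edges between different clusters all run between clusters 2 and 3. They are $v_{2,M}c^+$, $v_{2,1}c^-$, and some edges joining two upper or two lower points. Orient them from cluster 2 to cluster 3. Extend $\varphi_x$ by $x_1(M)$ on those with an upper end, by $x_1(1)$ on those with a lower end, and by zero inside clusters.

No new triangle meets cluster 1, and edges from cluster 2 to cluster 3 that share a vertex have equal values. So the extension is a cocycle of $K'$, and its support has only $O(1)$ additional edges. In particular, $\gamma\ne0$ in $H_1(K')$.

The construction of $B$ and the Yes case in Section 4.2 now apply to $K'$ and the extended cocycle. The No case uses only the restriction of $\Phi$ to $K$, and is unchanged.

It remains to bound the birth of $B$. Follow $\Gamma$ through the new points, passing through $v_{i,1}$ and $v_{i,M}$ in place of $e_i$ for $i=2,3$. This cycle has edges of length at most $\beta+o(1)$. Coning from $c^+$ and $c^-$ shows that it is homologous in $K'$ to the cycle $v_{2,1}v_{3,1}v_{3,M}v_{2,M}$. Every $\varphi_x$ takes the value $x_1(1)-x_1(M)$ on the latter cycle, so it represents $\gamma$ by Lemma 4.3 and (5).

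The class $\gamma$ spans the kernel at the death of $B$, and hence spans the interval summand of $B$ in $H_1(K_B)$. Therefore $B$ is born by scale $\beta+o(1)$ and dies at scale $\sqrt2+o(1)$. Since $\beta$ is arbitrary, the ratio of death to birth can be made to exceed any given constant. ∎
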